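# Localized induction for vortex membranes by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khesin proved that the truncated self-induced velocity of a codimension-two vortex membrane in $\mathbb R^n$ diverges logarithmically, with coefficient proportional to the mean curvature vector rotated by $\pi/2$. We give a short proof. Up to an integrable error, the Biot–Savart integrand is a constant matrix applied to a gradient along the membrane. One integration by parts then gives

$$\text{velocity}=(\text{energy density})\cdot JH+O(1).$$

The asymptotics of the velocity and of the energy therefore follow from a single scalar integral.

## 1. The theorem

Let $n\ge3$ and $m=n-2$. Let $P\subset\mathbb R^n$ be a smooth, closed, oriented, embedded submanifold of dimension $m$, with volume element $dp$. The superscripts $\top$ and $\perp$ denote tangential and normal parts at $p\in P$. For a local positive orthonormal tangent frame $e_1,\dots,e_m$, put

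$$H=\sum_i(\partial_{e_i}e_i)^\perp .$$

The normalized mean curvature vector of [K] is $\mathbf{MC}=H/m$.

Complete the frame to a positive orthonormal basis $(\nu_1,\nu_2,e_1,\dots,e_m)$ of $\mathbb R^n$, and define the $n\times n$ matrix $J_p$ by

$$J_p\nu_1=\nu_2,\qquad J_p\nu_2=-\nu_1,\qquad J_pe_i=0 .$$

Thus $J_p$ projects onto the normal plane and rotates it by $\pi/2$. It is independent of the frame and smooth in $p$. The same holds for the unit 2-form $\tau_p=\nu_1^\flat\wedge\nu_2^\flat$. The vorticity of the membrane is the singular 2-form $\xi=\delta_P=\tau_p\,dp$. We take unit strength, since the general case follows by scaling.

Let $g$ be the fundamental solution of $-\Delta$, and let $g_\varepsilon$ be $g$ capped at radius $\varepsilon$:

$$g(x)=\frac{|x|^{-m}}{m\,|S^{m+1}|},\qquad g_\varepsilon(x)=\frac{\max(|x|,\varepsilon)^{-m}}{m\,|S^{m+1}|}.$$

As in [K], define the Biot–Savart field (for $q\notin P$), its truncation (for all $q$), and the regularized energy:

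$$v(q)=\int_PJ_p\nabla g(p-q)\,dp,\qquad 
v_\varepsilon(q)=\int_{P\cap\{|p-q|\ge\varepsilon\}}J_p\nabla g(p-q)\,dp,$$

$$E_\varepsilon=\frac12\int_{\mathbb R^n}\langle v,v_\varepsilon\rangle .$$

**Theorem (localized induction).** *As $\varepsilon\to0$, uniformly in $q\in P$,*

$$v_\varepsilon(q)=\frac{\ln(1/\varepsilon)}{4\pi}\,J_qH(q)+O(1).$$

*The same holds if the truncation removes the geodesic $\varepsilon$-ball of $P$ about $q$.*

In particular,

$$\lim_{\varepsilon\to0}\frac{v_\varepsilon}{\ln\varepsilon}=-\frac{n-2}{4\pi}\,J(\mathbf{MC}).$$

In the rescaled time $s=\frac{n-2}{4\pi}\ln(1/\varepsilon)\,t$, the right side of $\partial_tP=v_\varepsilon$ converges to that of the skew-mean-curvature flow $\partial_sP=J(\mathbf{MC})$. These are Theorem 4.2 and the equation of Corollary 4.3 in [K]. The flow is written there with the opposite sign, which amounts to reversing the orientation or the direction of time.

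We also prove the three statements that accompany this result in [K], namely Theorems 4.1, 4.4 and 3.2.

**Proposition.**

(a) *The field $v$ is the unique divergence-free field with $dv^\flat=\xi$ that vanishes at infinity.*

(b) $E_\varepsilon=\frac1{4\pi}\ln(1/\varepsilon)\operatorname{vol}(P)+O(1)$.

(c) *Let $\mu$ be the ambient volume form and $\omega(V,W)=\int_Pi_Vi_W\mu$ the Marsden–Weinstein form. Then $\omega(JH,\cdot)=-d\operatorname{vol}$. That is, $JH$ is the Hamiltonian vector field of the volume.*

### Previous work

For $n=3$ the theorem goes back to Da Rios [D] and Arms–Hama [AH]. Shashikanth [Sh] proved it for $n=4$, and Khesin [K] extended his argument to all $n$. Part (c) goes back to Marsden–Weinstein [MW] for curves and Haller–Vizman [HV] in general.

The simplest proof of the theorem in all dimensions that I know of is that of [K, §6.2], to which the later account [KY] also refers. It passes to geodesic polar coordinates and expands the position vector and a moving normal frame along each geodesic. It then identifies the quadratic coefficient with the curvature vector of that geodesic and averages over directions.

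Two related ideas come from the theory of varifolds. Testing the first variation against a radial kernel to approximate $H$ is due to Brakke [B] and Buet–Leonardi–Masnou [BLM]. Buet and Rumpf [BR, Proposition 3.3] showed by expansion in graph coordinates that, for smooth shrinking kernels, the tangential projection can be replaced by $-2$ times the normal projection; see also [Sa]. Lemma 1 below is a pointwise relative of that fact. None of these results is used here.

### What is new

The contribution is the proof of the theorem in Section 2. It replaces the expansion and the averaging by a symmetry between $p$ and $q$ and the divergence theorem. It also gives a uniform remainder and the constant $1/4\pi$, which is the same in every dimension. The proof of the proposition is standard and is included for completeness.

## 2. Proof of the theorem

For $p,q\in P$, write $x=p-q$ and $r=|x|$, and split $x=x^\top+x^\perp$ at the point $p$. Throughout, $\varepsilon$ is small, and the constants in $O(\cdot)$ depend only on $P$.

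**Lemma 1.** *We have $x^\perp=O(r^2)$ and*

$$J_px=-\tfrac12J_qx^\top+O(r^3).$$

*Proof.* By compactness we may assume that $p$ and $q$ are close and lie in one of finitely many coordinate balls, with parametrization $X$. Write $p=X(c+h)$ and $q=X(c-h)$, where $|h|=O(r)$. Since $J_p+J_q$ is even in $h$ and $x$ is odd,

$$J_p+J_q=2J_{X(c)}+O(r^2),\qquad x=2\,DX(c)h+O(r^3).$$

The matrix $J_{X(c)}$ kills the tangent vector $DX(c)h$, so

$$(J_p+J_q)\,x=O(r^3).\tag{1}$$

Since $J_p-J_q=O(r)$, this gives $|x^\perp|=|J_px|=O(r^2)$, and hence

$$(J_p-J_q)\,x^\perp=O(r^3).\tag{2}$$

Add (1) and (2), using $J_px^\perp=J_px$. ∎

The other two ingredients are routine. The first is a scalar integral.

**Lemma 2.** *We have $\int_Pr^{1-m}\,dp=O(1)$ and*

$$U_\varepsilon(q):=\int_Pg_\varepsilon(p-q)\,dp=\frac{\ln(1/\varepsilon)}{2\pi}+O(1).$$

*Proof.* A neighbourhood of $q$ in $P$ is a graph over a disc $\{|y|<a\}\subset T_qP$, with $a$ independent of $q$. Off this neighbourhood both integrands are uniformly bounded. On it, $r=|y|(1+O(|y|))$ and $dp=(1+O(|y|))\,dy$. The first claim follows because $|y|^{1-m}$ is locally integrable in $\mathbb R^m$. For the same reason,

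$$U_\varepsilon(q)=\int_{|y|<a}g_\varepsilon(y)\,dy+O(1)=\frac{|S^{m-1}|}{m\,|S^{m+1}|}\ln\frac a\varepsilon+O(1).$$

Finally, $m\,|S^{m+1}|=2\pi\,|S^{m-1}|$. ∎

The second is the divergence theorem on $P$: for every Lipschitz map $W:P\to\mathbb R^n$,

$$\int_P\sum_i\langle\partial_{e_i}W,e_i\rangle\,dp=-\int_P\langle H,W\rangle\,dp.\tag{3}$$

Indeed, the left integrand equals $\operatorname{div}_PW^\top-\langle H,W\rangle$, and $P$ has no boundary. Taking $W$ to be a Lipschitz function $f$ times a constant vector gives

$$\int_P\nabla^Pf\,dp=-\int_PfH\,dp,\tag{4}$$

where $\nabla^P$ is the gradient along $P$.

**Proof of the theorem.** The gradient $\nabla g_\varepsilon(x)$ vanishes for $r<\varepsilon$ and equals $\nabla g(x)=-x/(|S^{m+1}|\,r^{m+2})$ for $r>\varepsilon$. The set $\{r=\varepsilon\}$ is null in $P$, because $\nabla^Pr=x^\top/r\neq0$ there. Hence

$$
\begin{aligned}
v_\varepsilon(q)&=\int_PJ_p\nabla g_\varepsilon\,dp\\
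&=-\tfrac12J_q\int_P\nabla^Pg_\varepsilon\,dp+O(1)&&\text{by Lemma 1,}\\
&=\tfrac12J_q\int_Pg_\varepsilon H\,dp+O(1)&&\text{by (4),}\\
&=\tfrac12U_\varepsilon(q)\,J_qH(q)+O(1)&&\text{since }H(p)=H(q)+O(r).
\end{aligned}\tag{5}
$$

In the second and fourth lines the discarded integrand is $O(r^{1-m})$. Lemma 2 bounds its integral and evaluates $U_\varepsilon$, which proves the asymptotic formula.

The geodesic $\varepsilon$-ball contains $\{r<\varepsilon/2\}$ and is contained in $\{r<\varepsilon\}$. So the two truncations differ on a set of volume $O(\varepsilon^m)$. On that set the integrand is $O(|x^\perp|\,r^{-m-2})=O(\varepsilon^{-m})$, so the two velocities differ by $O(1)$. ∎

## 3. Proof of the proposition

**(a)** For every test $m$-form $\alpha$ we have $\int\xi\wedge\alpha=\int_P\alpha$. Thus $d\xi=0$ by Stokes' theorem.

Let $k$ be $g$ or $g_\varepsilon$, and convolve componentwise. We have $d^*=-\sum_j i_{\partial_j}\partial_j$ and $i_w\tau_p=(J_pw)^\flat$, and $\nabla k$ is odd. Therefore, as locally integrable forms,

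$$d^*(k*\xi)(q)=\int_P\big(J_p\nabla k(p-q)\big)^\flat\,dp.\tag{6}$$

In particular $v^\flat=d^*(g*\xi)$, so $d^*v^\flat=0$. Since $d(g*\xi)=g*d\xi=0$,

$$dv^\flat=(dd^*+d^*d)(g*\xi)=(-\Delta g)*\xi=\xi .$$

Also $v(q)=O(|q|^{1-n})$ at infinity. The difference of two solutions is harmonic and vanishes at infinity, so it is zero.

**(b)** By (6), $v_\varepsilon^\flat=d^*\beta$, where $\beta=g_\varepsilon*\xi$ is Lipschitz. Testing $dv^\flat=\xi$ against $\beta$ gives

$$2E_\varepsilon=\int_{\mathbb R^n}\langle v^\flat,d^*\beta\rangle=\int_P\langle\tau_q,\beta(q)\rangle\,dq=\int_P\!\int_Pg_\varepsilon(p-q)\,\langle\tau_p,\tau_q\rangle\,dp\,dq .$$

To justify this, note that compactly supported Lipschitz test forms are allowed by mollification, since $v\in L^1_{\rm loc}$ and $\xi$ is a finite measure. Cutting off $\beta=O(|q|^{2-n})$ at radius $R$ causes an error $O(R^{2-n})$, which tends to zero.

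Now $\langle\tau_p,\tau_q\rangle=1+O(r)$, so Lemma 2 gives

$$E_\varepsilon=\int_P\tfrac12U_\varepsilon(q)\,dq+O(1)=\frac{\ln(1/\varepsilon)}{4\pi}\operatorname{vol}(P)+O(1).\tag{7}$$

**(c)** Under the variation $p\mapsto p+tW(p)$, the volume element is multiplied by $1+t\sum_i\langle\partial_{e_i}W,e_i\rangle+O(t^2)$. So the left side of (3) is $d\operatorname{vol}(W)$. Since $\mu(W,V,e_1,\dots,e_m)=\langle JW,V\rangle$,

$$\omega(JH,W)=\int_P\langle JW,JH\rangle\,dp=\int_P\langle W,H\rangle\,dp=-d\operatorname{vol}(W).$$

With covariant derivatives, this proof of (c) holds in any oriented Riemannian manifold. ∎

## 4. Comparison with the earlier proof

The proof of the theorem consists of the parity argument of Lemma 1 and the four lines of (5). Its other two ingredients, the scalar integral and the first variation formula, are already needed in [K] for the energy and the Hamiltonian structure. The separate geometric computation for the velocity is gone. There are no geodesic coordinates, no derivatives of a normal frame and no averaging of curvatures over directions. No second-order Taylor coefficient is computed, and curvature enters only through (3).

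The proof also shows why the velocity and the energy diverge at the same rate. The factor $\frac12U_\varepsilon$ multiplying $JH$ in (5) is the energy density in (7).

Finally, the mechanism uses only that the kernel is radial. For any radial $C^1$ function $k$ on $\mathbb R^n$, the same four lines give

$$\int_PJ_p\nabla k(p-q)\,dp=\frac12\Big(\int_Pk(p-q)\,dp\Big)J_qH(q)+O\Big(\int_P\big(r|k|+r^2|\nabla k|\big)\,dp\Big).$$

For the smoothed kernel $k=(r^2+\varepsilon^2)^{-m/2}$, for example, the error is again $O(1)$ by Lemma 2.

As in [K], the theorem concerns the velocity induced by a given membrane. It makes no claim about the convergence of solutions of the Euler equation.
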